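\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\pH}{{}^{p}\mathcal H}
\newcommand{\Fb}{\overline{\bF}_p}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title{Hard Lefschetz Theorem for Isocrystals\\ Twisted in Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the hard Lefschetz theorem for a pure $F$-isocrystal twisted by an arbitrary isocrystal of rank one.
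We also show that the Gauss--Manin isocrystals of such twists are semisimple and again satisfy hard Lefschetz.
The twist need not be convergent or carry a Frobenius structure, and the variety need not lift.
The main tool is a vanishing theorem for the cup product with a class of degree one on an abelian variety.
\end{abstract}

\section*{Introduction.}

\subsection{Coefficients without Frobenius structure.}

Let $X$ be a smooth projective variety over an algebraically closed field $k$ of characteristic $p$.
The crystalline cohomology of a locally free crystal on $X$ is finitely generated, by Berthelot \cite{Ber74} at level $0$
and by Miyatani \cite{Miy} at every higher level. These theorems need no Frobenius structure.

The hard Lefschetz theorem \cite{KM,Caro} and the decomposition theorem \cite{AC} rest on weights,
and so concern $F$-isocrystals that come from finite fields. Such coefficients are very special.
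They are convergent, hence of every level, whereas isocrystals move in $p$-adic families whose members are in general of finite level only.
Over $\mathbb C$ there is no such restriction: Simpson \cite{Sim} proved hard Lefschetz for all semisimple local systems.
His theorem applies to isocrystals when $X$ lifts to characteristic zero together with its polarization.
For a general $X$, we know of no earlier hard Lefschetz theorem that covers non-convergent coefficients.

We prove these theorems for everything that can be built from pure $F$-isocrystals and \emph{arbitrary} isocrystals of rank one.

\begin{definition}\label{def:qa}
(i) An isocrystal $V$ on $X$ is \emph{arithmetic} if it is pulled back from a pure convergent $F$-isocrystal on $\mathcal X$.
Here $\mathcal X\to T$ is a smooth projective morphism of smooth varieties over a finite field,
and $X$ is its fiber over a dominant point $\Spec k\to T$.

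(ii) An isocrystal on a smooth projective variety $S$ is \emph{quasi-arithmetic} if it is a direct sum of subquotients of isocrystals
$R^jf_*(V\otimes N)$, where $f\colon X\to S$ is smooth and projective, $V$ is arithmetic and $N$ is any isocrystal of rank one on $X$. $\square$
\end{definition}

\begin{maintheorem}\label{thm:A}
Let $M$ be a quasi-arithmetic isocrystal on a smooth projective variety $S$ of dimension $s$.

{\rm (i)} If $\eta$ is the Chern class of an ample line bundle, then
$\eta^c\colon H^{s-c}(S,M)\to H^{s+c}(S,M)$ is bijective for every $c\ge 0$.

{\rm (ii)} $M$ is semisimple.

{\rm (iii)} Quasi-arithmetic isocrystals are stable under inverse images, tensor products, duals,
and higher direct images by smooth projective morphisms $h$. Moreover, $Rh_*M\cong\bigoplus_jR^jh_*M[-j]$.
\end{maintheorem}

We deduce this from a comparison theorem. By an \emph{operation} on $X$ we mean a triple consisting of
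a morphism $g\colon X'\to X$ of smooth projective varieties, a line bundle $L$ on $X'$ and an integer $c\ge0$.
For every isocrystal $E$, it gives maps
\[
u\colon H^i(X,E)\to H^{i+2c}(X',g^*E);\qquad x\mapsto g^*x\cup c_1(L)^c .
\]
The identity is an operation, so the next theorem covers the Betti numbers in particular.

\begin{maintheorem}\label{thm:B}
Assume that $k=\Fb$. Let $V$ be arithmetic, let $N$ be of rank one, and fix finitely many operations on $X$.
Then there is a character $\psi$ of finite order of $\pi_1(X)$ such that, for every $i$, each of these operations has the same rank on
$H^i(X,V\otimes N)$ as on $H^i(X,V\otimes\psi)$.
\end{maintheorem}

Section 1 collects what we need about isocrystals. Section 2 contains the vanishing theorem on abelian varieties.
Theorem \ref{thm:B} is proved in Section 3 and Theorem \ref{thm:A} in Section 4.
Section 5 gives a generic vanishing theorem with an explicit genericity condition,
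and hard Lefschetz at level $m$ over a very ramified base.

\subsection{A problem on density of torsion points.}

The closest earlier result is the hard Lefschetz theorem of Esnault and Kerz \cite{EK} for $\ell$-adic local systems of rank one.
Following an idea of Drinfeld \cite{Dri}, they show that torsion characters are Zariski dense in every closed Frobenius-stable set of characters.
The locus where the theorem fails would thus contain a torsion character.

This density statement is false for isocrystals. Let $\beta\in H^1_{\rm cris}(X)$ be an eigenvector of Frobenius of positive slope.
For small $t$, the isocrystals $\exp(t\beta)$ form a disc that Frobenius contracts to its center.
The center is the only member with a Frobenius structure, so it is the only one to which weights apply.

We therefore proceed in two steps. First, we find a torsion point in the \emph{closure} of the locus under study; here we use the main theorem of \cite{EK} with $\ell=p$.
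Near that point, weights reduce the cohomology of the family to the cup product with a single class $\alpha\in H^1$.
Linearity statements of this kind are known in characteristic zero \cite{BSS,Sch}.
Second, we show that \emph{every} class $\alpha$ behaves like a general torsion character of a suitable abelian variety.
For this we adapt the convolution method of Kr\"amer and Weissauer \cite{KW}, and we use Weissauer's theorems over finite fields \cite{Wei}.

The second step depends on the Albanese variety. We do not prove hard Lefschetz for an arbitrary semisimple isocrystal of higher rank.

\subsection{Conventions.}

We put $W=W(k)$. We let $K$ be a finite extension of $W[1/p]$, with ring of integers $\cO$ and uniformizer $\varpi$, and we enlarge $K$ whenever convenient.
Varieties are smooth, projective and connected unless otherwise stated; a disjoint union is treated componentwise.

A \emph{crystal} is a finitely presented crystal on $\mathrm{Cris}(X/W)$ with an action of $\cO$, or equivalently one on $X\otimes\cO/p$ relative to $\cO$.
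An \emph{isocrystal} is a crystal up to isogeny, and $H^i(X,E)$ is its crystalline cohomology with $p$ inverted.
We identify a continuous character $\pi_1(X)\to\cO^\times$ with its crystal.
Weights refer to a fixed isomorphism $\overline\bQ_p\cong\mathbb C$.

We write $X^{(-n)}\to X$ for the $n$-fold relative Frobenius with target $X$.
If $k=\Fb$ and $X$ is defined over $\bF_q$, then $\Phi\colon X\to X$ is the $k$-linear $q$-Frobenius.

\section{Isocrystals.}

\subsection{Finiteness and Frobenius.}

Isocrystals on $X$ form a Tannakian category. If $f\colon X\to S$ is smooth and proper, the $R^jf_*E$ are isocrystals
and commute with base change \cite[Theorem I]{DTZ}.
We freely use Poincar\'e duality, the K\"unneth formula and Gysin maps \cite{Ber74}.
These statements are checked modulo $p$ and hold for perfect complexes, so they do not require a locally free lattice.

\begin{lemma}\label{lem:finite}
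Let $R$ be a noetherian ring, complete for an ideal $I$ containing $p$, and let $Y$ be smooth and projective over $R/p$.
Let $(E_n)$ be a compatible system of finitely presented crystals on $Y$ relative to $R/I^n$,
whose values on local smooth lifts are flat over $R/I^n$.
Then $R\varprojlim R\Gamma(E_n)$ is a perfect complex of $R$-modules, compatible with continuous base change.
\end{lemma}

\begin{proof}
Embed $Y$ in a projective space. The PD envelope is locally a PD polynomial algebra over a smooth lift.
The \v Cech--de Rham complex of $E_n$ is therefore a bounded complex of flat $R/I^n$-modules, compatible with base change.
For $n=1$ it computes the de Rham cohomology of a coherent sheaf, so it is perfect.
Perfectness passes to nilpotent thickenings and to the limit.
\end{proof}

The next lemma is well known.

\begin{lemma}\label{lem:frob}
For every isocrystal $E$, inverse image by $F\colon X^{(-1)}\to X$ induces an isomorphism $H^i(X,E)\to H^i(X^{(-1)},F^*E)$.
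\end{lemma}

\begin{proof}
Work locally, with invertible coordinates $t_1,\dots,t_d$ and the lift $t_i\mapsto t_i^p$ of $F$.
The de Rham complex of a lattice of $E$ is the Koszul complex of the operators $\theta_i=\nabla(t_i\partial_i)$.
That of its inverse image is the direct sum, over $0\le a_1,\dots,a_d<p$, of the Koszul complexes of the $a_i+p\theta_i$.
The summands with $a\ne0$ are acyclic. The map to the summand $a=0$ is multiplication by $p^j$ in degree $j$.
Hence the cone is killed by a fixed power of $p$.
\end{proof}

\subsection{Weak Lefschetz theorem.}

\begin{lemma}\label{lem:weak}
Let $M$ be any isocrystal on a variety $S$ of dimension $s$, and let $D$ be a smooth ample divisor.
The Gysin map $H^i(D,M)\to H^{i+2}(S,M)$ is bijective for $i\ge s$.
The restriction $H^i(S,M)\to H^i(D,M)$ is injective for $i\le s-1$.
\end{lemma}

\begin{proof}
Choose a $p$-torsion-free lattice $M_0$, and let $C_n$ be the log crystalline cohomology of $(S,D)$ with coefficients in $M_0(nD)$.
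For $n\ge1$, the cone of $C_{n-1}\to C_n$ is computed locally by a Koszul complex in which one operator, the residue, is $-n$.
So $C_0[1/p]\cong C_n[1/p]$.

Modulo $p$, the complex $C_n$ is the hypercohomology of $(M_0/p)(nD)\otimes\Omega^\bullet_S(\log D)$.
For large $n$, this vanishes in degrees $>s$ by Serre vanishing. Hence so does $C_0[1/p]$.
By the residue sequence, the Gysin map is bijective for $i\ge s$ and surjective for $i=s-1$.
Applying this to $M^\vee$ and dualizing gives the second assertion.
\end{proof}

\subsection{Isocrystals of rank one.}

Let $a\colon X\to A$ be the Albanese morphism. Put $H=H^1(X/W)=H^1(A/W)$ \cite[II.3.11]{Ill}.
Let $\Gamma$ be the maximal pro-$p$ quotient of $\pi_1(A)$; it is the abelianized pro-$p$ fundamental group of $X$ modulo its finite torsion subgroup.
We have $H=H_0\oplus H_+$, where $H_0=\Hom(\Gamma,W)$ is the unit-root part and $H_+$ has positive slopes.

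Exponentiating cocycles gives a bijection $\beta\mapsto\exp(\beta)$ from $p^2H\otimes\cO$ to the invertible crystals that are trivial modulo $p^2$.
If $\beta$ lies in $p^2H_0\otimes\cO$, then $\exp(\beta)$ is the corresponding character of $\Gamma$.

An isocrystal of rank one has an invertible lattice, namely the double dual of any lattice.

\begin{lemma}\label{lem:rankone}
Let $N$ be of rank one. For large $n$, its inverse image on $X^{(-n)}$ has the form $\chi\otimes a^*N'$.
Here $\chi$ is a character of finite order, and $N'$ is an invertible crystal on $A^{(-n)}$ whose underlying line bundle modulo $\varpi$ is algebraically trivial.

If $k=\Fb$, we may take $N'=\rho\otimes\exp(\beta)$ with $\rho\colon\Gamma\to1+\varpi\cO$ and $\beta\in p^3H_+\otimes\cO$.
\end{lemma}

\begin{proof}
Let $L$ be the line bundle underlying $N/\varpi$. It has degree zero on every smooth curve mapping to $X$,
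because the curve lifts and $N$ gives a line bundle with connection on the lift.
So $L$ is the product of a torsion line bundle and one coming from $\mathrm{Pic}^0(A)$. If $k=\Fb$, it is itself torsion.

Inverse images by Frobenius kill the $p$-primary torsion and replace the connection by the canonical one.
The prime-to-$p$ torsion part is then the reduction of a character of finite order.
The part coming from $A$ lifts to a crystal, since the universal vector extension of the dual of a lift of $A$ is smooth \cite{MM}.
We may therefore assume that $N$ is trivial modulo $\varpi$.

We claim that, for every $j$, some inverse image of $N$ by Frobenius is congruent to a character $\rho_j$ modulo $\varpi^j$, compatibly in $j$.
Frobenius on de Rham cohomology factors through $H^i(X,\cO_X)$. Hence
\[
H^i(X_{\text{\rm \'et}},k)\longrightarrow\varinjlim_nH^i_{\rm dR}(X^{(-n)}/k)
\]
is bijective. The obstruction to lifting $\rho_j$ modulo $\varpi^{j+1}$ lies in $H^2(X_{\text{\rm \'et}},k)$.
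Its image in de Rham cohomology is the obstruction to lifting the associated crystal, which vanishes.
So $\rho_j$ lifts. A lift differs from $N$ by a class in $H^1_{\rm dR}$, and this class becomes \'etale after a further inverse image.
Correcting the lift by it gives $\rho_{j+1}$, and the claim follows.

Let $\rho=\varprojlim\rho_j$. Some inverse image of $N\otimes\rho^{-1}$ is trivial modulo $p^3$, so it equals $\exp(\beta)$ with $\beta\in p^3H\otimes\cO$.
Absorb the unit-root part of $\beta$ into $\rho$. Finally, write $\rho$ as a character of finite order times a character of $\Gamma$.
\end{proof}

If $k=\Fb$, some power $N^{\otimes r}$ is trivial modulo $p^2$, hence equal to some $\exp(\beta)$.
We put $\log N=\beta/r\in H\otimes K$. This is additive and functorial in $N$, and it vanishes exactly when $N$ has finite order.

\section{Cup Product with a Class of Degree One.}

In this section and the next, $k=\Fb$. All objects with a Frobenius structure are defined over some $\bF_q$, which we enlarge freely.

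\subsection{Pure complexes on abelian varieties.}

We use the six operations on overholonomic $F$-complexes with coefficients in $\overline\bQ_p$ \cite{AC,Abe}, written as in \'etale cohomology.
We call the objects of the heart \emph{perverse}. The word \emph{geometrically} means that the Frobenius structure is forgotten.
For an $F$-isocrystal on a variety, this formalism gives back crystalline cohomology with its products.
We need the following results.

\begin{itemize}
\item[(W)] Proper direct images, smooth inverse images and external products preserve purity.
A pure complex is geometrically the direct sum of its shifted perverse cohomology objects, and these are geometrically semisimple \cite[\S4]{AC}.
\item[(T)] The trace formula holds, and the class of a complex in the Grothendieck group is determined by its trace functions over the fields $\bF_{q^n}$ \cite{Abe}.
\item[(C)] Fix $\ell\neq p$ and $\overline\bQ_\ell\cong\mathbb C$. A simple pure perverse object $P$ has a companion:
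a simple pure $\ell$-adic perverse sheaf $P_\ell$ with the same trace functions.
This combines the companions of \cite{AE} with the independence of $\ell$ of intermediate extensions \cite[\S4.3]{AC}.
\end{itemize}

Let $B$ be an abelian variety, and write $e(P)$ for the Euler characteristic of $H^*(B,P)$.
Weissauer \cite[Theorems 1--3 and Lemma 6]{Wei} proves the following for a geometrically simple $\ell$-adic perverse sheaf $P_\ell$ on $B$, defined over a finite field.
\begin{itemize}
\item For all pro-$\ell$ characters $\psi$ outside a proper Zariski closed set, $H^*(B,P_\ell\otimes\psi)$ is concentrated in degree $0$ and has dimension $e(P_\ell)$.
\item If $e(P_\ell)=0$, then $P_\ell\cong r^*Q\otimes\psi$ for some character $\psi$, where $r\colon B\to B/B'$ is the quotient by a nonzero abelian subvariety.
\end{itemize}

\begin{lemma}\label{lem:weissauer}
{\rm (i)} Given finitely many pure perverse objects $P$ on $B$, there is a character $\psi$ of finite order such that
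each $H^*(B,P\otimes\psi)$ is concentrated in degree $0$ and has dimension $e(P)$. In particular, $e(P)\ge0$.

{\rm (ii)} If $e(P)=0$, then $P$ is geometrically a sum of direct summands of complexes $r^*Q\otimes\psi$, with $r$ as above and $\psi$ of finite order.
\end{lemma}

\begin{proof}
By (W), and after enlarging $\bF_q$, we may assume that each $P$ is simple with geometrically simple companion.
Purity and the trace formula show that $P\otimes\psi$ and $P_\ell\otimes\psi$ have the same Betti numbers when $\psi$ has finite order.
Torsion characters are Zariski dense, so (i) follows.

For (ii), write $P_\ell\cong r^*Q\otimes\psi$. The restriction of $\psi$ to $B'$ is fixed by a power of Frobenius, so it has finite order.
We may thus choose $\psi$ of finite order, and then twist it away. Now the trace functions of $P$ are invariant under translation by $B'$.
Hence $r^*r_*P$ and $P\otimes H^*(B')$ have the same trace functions.
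Both are pure of the same weight, so no cancellation occurs in the Grothendieck group, and $P$ is a constituent of $\pH^0(r^*r_*P)$ by (T).
It is geometrically a direct summand by (W).
\end{proof}

\subsection{Vanishing theorem.}

Let $\kappa$ be any field containing $K$ and $\overline\bQ_p$, and let $\alpha\in H^1(B)\otimes\kappa$.
For a complex $M$ on $B$, we let $H^*_\alpha(M)$ be the cohomology of the complex
\[
\cdots\to H^i(B,M)\otimes\kappa\xrightarrow{\ \alpha\cup\ }H^{i+1}(B,M)\otimes\kappa\to\cdots .
\]
This is an additive functor of the geometric object $M$, and it commutes with shifts.
We say that $\alpha$ is \emph{nondegenerate} if its restriction to every nonzero abelian subvariety of $B$ is nonzero.

\begin{proposition}\label{prop:vanishing}
Let $\alpha$ be nondegenerate and let $P$ be pure and perverse. Then $H^*_\alpha(P)$ is concentrated in degree $0$ and has dimension $e(P)$.
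\end{proposition}

\begin{proof}
First, assume that $e(P)=0$. By Lemma \ref{lem:weissauer} (ii), it is enough to show that $H^*_\alpha(M)=0$ for $M=r^*Q\otimes\psi$.
Choose an abelian subvariety $B''$ such that the sum $h\colon B'\times B''\to B$ is an isogeny.
Then $M$ is a direct summand of $h_*h^*M$, and $h^*M$ is the external product of $\psi|_{B'}$ with a complex on $B''$.
The space $H^*(B',\psi)$ is either zero or the exterior algebra on $H^1(B')$.
In both cases, multiplication by the nonzero class $\alpha|_{B'}$ is exact on it.
The K\"unneth formula gives $H^*_\alpha(h_*h^*M)=0$.

Now let $P$ be arbitrary. Let $P_n$ be the direct image of $P^{\boxtimes n}$ under the sum $B^n\to B$; it is a pure complex.
The class $\alpha$ is primitive and characters are multiplicative, so
\[
H^*_\alpha(P_n)=H^*_\alpha(P)^{\otimes n},\qquad H^*(B,P_n\otimes\psi)=H^*(B,P\otimes\psi)^{\otimes n}.
\]
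Apply Lemma \ref{lem:weissauer} (i) to $P$ and all the $\pH^i(P_n)$.
The second formula then shows that $e(\pH^i(P_n))=0$ for $i\ne0$. By the first step,
\[
H^*_\alpha(P)^{\otimes n}\cong H^*_\alpha(\pH^0(P_n)).
\]
The right-hand side lies in degrees between $-\dim B$ and $\dim B$, whatever $n$ is.
Hence $H^*_\alpha(P)$ lies in degree $0$. Its Euler characteristic is $e(P)$.
\end{proof}

For $\alpha\in H^1(X)\otimes\kappa$ and an isocrystal $E$ on $X$, we define $H^*_\alpha(X,E)$ in the same way.
An operation induces a map $H^i_\alpha(X,E)\to H^{i+2c}_{g^*\alpha}(X',g^*E)$.

\begin{corollary}\label{cor:aomoto}
Let $E$ be arithmetic, let $\alpha\in H^1(X)\otimes\kappa$ be any class, and fix finitely many operations.
There is a character $\psi$ of finite order such that each operation has the same rank on $H^i_\alpha(X,E)$ as on $H^i(X,E\otimes\psi)$, for all $i$.
\end{corollary}

\begin{proof}
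Let $B$ be the quotient of $A$ by the largest abelian subvariety on which $\alpha$ vanishes, and let $b\colon X\to B$ be the induced map.
Then $\alpha$ comes from a nondegenerate class on $B$. An operation is induced by a morphism of pure complexes
\[
u\colon M=b_*E\longrightarrow M'=(bg)_*g^*E[2c](c).
\]
Choose $\psi$ on $B$ by Lemma \ref{lem:weissauer} (i), for all constituents of the perverse cohomology objects of the complexes $M$ and $M'$ that occur.

Let $\mathbf H$ be either of the functors $H^*_\alpha(-)$ and $H^*(B,-\otimes\psi)$.
It sends each such constituent $P$ to a space of dimension $e(P)$ in degree $0$.
Decompose $M$ and $M'$ by (W). The components of $u$ between different perverse degrees are killed by $\mathbf H$, for reasons of degree.
The remaining components are morphisms between semisimple objects.
So $\mathbf H^i(u)$ has rank $e(\operatorname{Im}\pH^i(u))$ for both functors.
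\end{proof}

\section{Comparison with Characters of Finite Order.}

By Corollary \ref{cor:aomoto}, Theorem \ref{thm:B} follows from the next statement, which we prove in this section.

\subsection{A family of crystals.}

\begin{proposition}\label{prop:local}
In the situation of Theorem \ref{thm:B}, there exist a character $\psi_0$ of finite order, a field $\kappa$ and a class $\alpha\in H^1(X)\otimes\kappa$ with the following property.
For every $i$, each of the given operations has the same rank on $H^i(X,V\otimes N)$ as on $H^i_\alpha(X,V\otimes\psi_0)$.
If $\log N$ is nondegenerate on $A$, then $\alpha$ may be chosen nondegenerate.
\end{proposition}

Choose $q$ so that $X$, $V$ and the operations are defined over $\bF_q$.
We have $\Phi^*V\cong V$, and $\Phi^*u=q^cu\Phi^*$ for an operation $u$.
By Lemma \ref{lem:frob}, replacing $N$ by $\Phi^*N$ does not change the ranks.
By Lemma \ref{lem:rankone}, we may therefore assume that $N=\chi\otimes\rho\otimes\exp(\beta)$.

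Enlarge $q$ so that $\chi$ is defined over $\bF_q$.
Let $\cO_0$ be the ring of integers of a finite totally ramified extension of $W(\bF_q)[1/p]$ that contains the coefficients of $V$ and $\chi$,
and put $\cO_1=\cO_0\otimes_{W(\bF_q)}W$. Let $t=(t_1,\dots,t_r)$ be coordinates on $H_+$. We consider
\[
R=\cO_1[[\Gamma]][[t_1,\dots,t_r]],\qquad \cN=\chi\otimes\rho^{\rm univ}\otimes\exp(p^2t),
\]
where $\rho^{\rm univ}\colon\Gamma\to R^\times$ is the tautological character.
The ring $R[1/p]$ is Jacobson, and $N$ is the fiber of $\cN$ at one of its closed points.

By Lemma \ref{lem:finite}, the cohomology of $V\otimes\cN$ on $X$ is a perfect complex $C$.
An operation gives a morphism $u\colon C\to C'[2c]$, where $C'$ is the corresponding complex on $X'$.
The rank of $u$ on the $i$-th cohomology of the fibers is a constructible function on $\Spec R[1/p]$.

Two maps act on $R$. The first is the $\cO_1$-linear endomorphism $\varphi$ induced by the action of $\Phi$ on $\Gamma$ and $H_+$;
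it satisfies $\Phi^*\cN\cong\varphi^*\cN$.
The second is the semilinear automorphism $\tau$ induced by the Frobenius element of $\mathrm{Gal}(k/\bF_q)$.

Let $\Sigma$ be the set of closed points of $\Spec R[1/p]$ at which all the ranks are the same as for $N$.
If $\log N$ is nondegenerate, we keep only those points at which $\log\cN$ is nondegenerate.
The set $\Sigma$ is stable under $\varphi$ by Lemma \ref{lem:frob}, and under $\tau$ by transport of structure.
Let $Z$ be its Zariski closure. By constructibility, the ranks at each generic point of $Z$ are those of $N$.

\begin{lemma}\label{lem:torsion}
$Z$ contains a point at which $t=0$ and $\rho^{\rm univ}$ has finite order.
\end{lemma}

\begin{proof}
As $n\to\infty$, the automorphisms $\Phi^{n!}$ of $\Gamma$ tend to the identity, while $\Phi^{n!}$ tends to zero on $H_+$.
The images under $\varphi^{n!}$ of a point $(\rho,t)$ of $\Sigma$ therefore converge $p$-adically to $(\rho,0)$.
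So $Z_0=Z\cap\{t=0\}$ is a nonempty closed subset of $\Spec\cO_1[[\Gamma]][1/p]$, stable under $\varphi$ and $\tau$.

The absolute Frobenius acts trivially on $\Gamma$.
Hence the group generated by $\varphi$ and $\tau$ contains the automorphism of $\cO_1[[\Gamma]]$ that acts by Frobenius on $W$ and trivially on $\cO_0[[\Gamma]]$.
Apply Galois descent modulo each power of the maximal ideal, and pass to the limit.
We find that the ideal of $Z_0$ comes from a $\varphi$-stable ideal of $\cO_0[[\Gamma]]$.

Now we use \cite[Theorem 3.4]{EK}. It concerns a finite free $\bZ_\ell$-module, for any prime $\ell$,
with a semisimple automorphism whose eigenvalues all have the same complex absolute value, different from $1$.
It asserts that a stable Zariski closed set of characters is a finite union of torsion translates of formal subgroups.
Frobenius on $\Gamma$ is semisimple of weight one, because $\Gamma$ is the $p$-adic Tate module of $A$.
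So the theorem applies with $\ell=p$, and $Z_0$ contains a torsion character.
\end{proof}

\subsection{Linearization.}

Let $\psi_0=\chi\rho_0$ be the fiber of $\cN$ at the point given by Lemma \ref{lem:torsion}.
After enlarging $q$ and extending the scalars to $K$, this point is rational and fixed by $\varphi$.
Let $(\widehat R,\fm)$ be the completed local ring there, and put
\[
\lambda=\log(\rho^{\rm univ}/\rho_0)+p^2t\ \in\ H^1(X)\otimes_K\fm .
\]
The ring $\widehat R$ is the power series ring in the coordinates of $\lambda$.
The automorphism $\varphi$ acts linearly on these coordinates, with weight one.

\begin{lemma}\label{lem:linear}
There are isomorphisms in the derived category
\[
C\otimes\widehat R\cong\bigl(H^*(X,V\psi_0)\otimes\widehat R,\ \pm\lambda\cup\bigr),\qquad
C'\otimes\widehat R\cong\bigl(H^*(X',g^*(V\psi_0))\otimes\widehat R,\ \pm g^*\lambda\cup\bigr),
\]
under which $u$ is the $\widehat R$-linear extension of the operation on $H^*(X,V\psi_0)$.
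\end{lemma}

\begin{proof}
Represent $C\otimes\widehat R$ by a minimal complex $\widehat C$ of finite free modules, so that $\widehat C^i/\fm=H^i(X,V\psi_0)$.
The map $\Phi^*\colon\widehat C\to\varphi^*\widehat C$ is bijective modulo $\fm$ by Lemma \ref{lem:frob}. It is thus an isomorphism of complexes.
Its inverse defines a $\varphi$-semilinear automorphism $G$ of $\widehat C$.
After multiplication by a scalar, $G$ acts on $H^i(X,V\psi_0)$ as the inverse of Frobenius.
It has weight $-w-i$ there, where $w$ is the weight of $V$.

Decompose the finite-dimensional spaces $\widehat C^i/\fm^n$ according to the weights of the eigenvalues of $G$, and pass to the limit.
The quotient $\fm^j\widehat C^i/\fm^{j+1}\widehat C^i$ has weight $-w-i+j$.
So the part of weight $-w-i$ of $\widehat C^i$ maps isomorphically onto $H^i(X,V\psi_0)$.
This gives an identification $\widehat C^i=H^i(X,V\psi_0)\otimes\widehat R$ that respects weights.

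The differential commutes with $G$, so its matrix entries are linear forms in the coordinates of $\lambda$.
It is therefore determined modulo $\fm^2$. There it is, up to sign, the cup product with the class of the first-order deformation $\cN$, which is $\lambda$.
The same argument applies to $C'$ and gives an automorphism $G'$.

The complex $\Hom(\widehat C,\widehat C')$ is the product of its weight subcomplexes.
Since $G'u=q^{-c}uG$ up to homotopy, $u$ is homotopic to its component of weight $-2c$.
That component has constant matrix entries, so it is determined modulo $\fm$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local} and Theorem \ref{thm:B}]
Let $Z_1$ be an irreducible component of $Z$ through the chosen point.
By faithful flatness, some prime $\mathfrak q$ of $\widehat R$ lies over the generic point of $Z_1$.
Let $\kappa$ be an algebraic closure of its residue field, and let $\alpha\in H^1(X)\otimes\kappa$ be the image of $\lambda$.
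The ranks at $\mathfrak q$ are those of $N$. By Lemma \ref{lem:linear}, they are also the ranks on $H^*_\alpha(X,V\psi_0)$.

Suppose that $\alpha$ vanishes on an abelian subvariety $A'\ne0$.
The restriction to $A'$ respects the decomposition $H_0\oplus H_+$.
So $\mathfrak q$ contains the coordinates of $t|_{A'}$, and also the elements $\rho^{\rm univ}(\gamma)-\rho_0(\gamma)$ for $\gamma$ coming from $\pi_1(A')$.
These are global functions, so they vanish on all of $Z_1$. Then $\log\cN$ is degenerate at every closed point of $Z_1$.
If $\log N$ is nondegenerate, this contradicts the definition of $\Sigma$.

This proves the proposition. Corollary \ref{cor:aomoto} for $E=V\otimes\psi_0$ now gives Theorem \ref{thm:B}.
\end{proof}

\section{Hard Lefschetz Theorem.}

The algebraically closed field $k$ is now arbitrary.

\subsection{Specialization.}

\begin{proposition}\label{prop:special}
Let $V$ be arithmetic, let $N$ be of rank one, and fix finitely many operations on $X$.
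After an inverse image by Frobenius, there is a specialization of $X$, $V$ and the operations to $\Fb$,
and an isocrystal of rank one on the specialized variety, for which all the ranks are the same as for $V\otimes N$.
The specialization may be taken in any given dense open subset of the base of a model.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:frob} and \ref{lem:rankone}, we may assume that $N=\chi\otimes a^*N'$, and we absorb $\chi$ into $V$.
Spread out $X$, $V$, the operations, the map $a$ and the line bundle with connection $N'/\varpi$ over a smooth affine $\bF_q$-variety $T$,
with $\Spec k\to T$ dominant. By generic flatness, we may assume that a lattice of $V$ and lattices of its inverse images are flat over $T$.

Let $D$ be a $p$-adically complete smooth lift of $T$, and choose a lift $D\to W$ of the given point.
Lift the abelian scheme to a formal abelian scheme over $D$.
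The algebraically trivial rigidified line bundles with integrable connection on it form a smooth formal group scheme \cite{MM}.
The section given by $N'/\varpi$ lifts to $D$. After shrinking $T$, the completion along this lift has coordinate ring $D[[x_1,\dots,x_n]]$.

Put $D_0=D\otimes_{W(\bF_q)}\cO_0$, where $\cO_0$ is totally ramified and contains the coefficients of $V$, and put $R=D_0[[x_1,\dots,x_n]]$.
The universal connection over $R$ is topologically quasi-nilpotent, so it is a family of crystals.
The crystal $N'$ is its fiber at a point $R\to\cO$; let $\mathfrak p$ be the kernel.
By Lemma \ref{lem:finite}, there is a nonzero $f\in R/\mathfrak p$ such that all the ranks are constant on $\Spec(R/\mathfrak p)[1/pf]$.
It suffices to find a point of this scheme with values in a finite extension of $\bQ_p$ whose restriction to $D$ is unramified.

If $\mathfrak p\ne0$, it contains a series that is nonzero modulo the uniformizer of $\cO_0$.
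Change the variables, and shrink $T$ so that a leading coefficient becomes invertible.
Weierstrass preparation then makes $R/\mathfrak p$ finite over $D_0[[x_1,\dots,x_{n-1}]]$.
Repeating this, we may assume that $R/\mathfrak p$ is a finite extension of a subring $D_0[[x_1,\dots,x_r]]$.

The element $f$ divides a nonzero element $f_0$ of this subring.
Choose a point of $D[[x_1,\dots,x_r]]$ with values in the Witt vectors of a finite field, at which $f_0$ does not vanish.
Any point of $R/\mathfrak p$ above it has the required properties.
\end{proof}

\subsection{Hard Lefschetz theorem and semisimplicity.}

Let $\eta$ be the class of a very ample line bundle on $S$. Choose successive smooth hyperplane sections
$S=S_0\supset S_1\supset\dots\supset S_s$. On $H^*(S,M)$, the map $\eta^c$ is the restriction to $S_c$ followed by the Gysin map.
We consider the following condition on an isocrystal $M$:
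\begin{equation}\tag{$*$}
\ker\bigl(\eta^c\mid H^*(S,M)\bigr)=\ker\bigl(H^*(S,M)\to H^*(S_c,M)\bigr)\quad\text{for }0\le c\le s.
\end{equation}
One inclusion always holds, so $(*)$ is an equality between the ranks of two operations.

\begin{lemma}\label{lem:star}
If $M$ satisfies hard Lefschetz, then it satisfies $(*)$. If $M$ and $M^\vee$ satisfy $(*)$, then $M$ satisfies hard Lefschetz.
\end{lemma}

\begin{proof}
Assume hard Lefschetz. In degrees $i\le s-c$, the map $\eta^c$ is injective.
In degrees $i>s-c$, the Gysin map $H^i(S_c,M)\to H^{i+2c}(S,M)$ is injective by Lemma \ref{lem:weak}.
In both cases the two kernels agree.

Conversely, the restriction to $S_c$ is injective on $H^{s-c}(S,M)$ by Lemma \ref{lem:weak}.
So $(*)$ implies that $\eta^c$ is injective there. The same assertion for $M^\vee$ gives surjectivity, by duality.
\end{proof}

\begin{lemma}\label{lem:decomp}
Let $f\colon X\to S$ be smooth and projective. If $E$ satisfies hard Lefschetz on a fiber of $f$, then $Rf_*E\cong\bigoplus_jR^jf_*E[-j]$ up to isogeny.
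In this case, all the $R^jf_*E$ satisfy $(*)$ if and only if, for all $c$, the map $f^*\eta^c$ and the restriction to $f^{-1}(S_c)$ have the same rank on $H^*(X,E)$.
\end{lemma}

\begin{proof}
The relative Lefschetz maps between the isocrystals $R^jf_*E$ are bijective at one point, by base change, and hence everywhere.
Deligne's criterion \cite[Th\'eor\`eme 1.5]{Del} gives the decomposition in the derived category of modules on the crystalline site, taken up to isogeny.
By base change, it induces a decomposition over each $S_c$.
The resulting isomorphism $H^*(X,E)\cong\bigoplus_jH^{*-j}(S,R^jf_*E)$ is thus compatible with $\eta$ and with the restrictions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume that $\eta$ is very ample.

First, we treat $M=V\otimes N$. Condition $(*)$ is an equality of ranks.
By Proposition \ref{prop:special} and Theorem \ref{thm:B}, it suffices to check it when $k=\Fb$ and $N$ has finite order.
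In that case $M$ is a pure $F$-isocrystal, so it satisfies hard Lefschetz \cite[Theorem 2.7]{Caro}, and hence $(*)$.
Thus $(*)$ holds for every $V\otimes N$, including the dual. Lemma \ref{lem:star} gives hard Lefschetz for $V\otimes N$.

Next, let $f\colon X\to S$ be smooth and projective of relative dimension $n$, and let $E=V\otimes N$.
By the first step, Lemma \ref{lem:decomp} applies. So $(*)$ for the $R^jf_*E$ is an equality between ranks of operations on $H^*(X,E)$.
Again we may assume that $k=\Fb$ and that $N$ has finite order.
Then each $R^jf_*E$ is a pure $F$-isocrystal, by base change and (W), and so it satisfies hard Lefschetz and $(*)$.
Hence $(*)$ holds for arbitrary $N$. The dual of $R^jf_*E$ is $R^{2n-j}f_*(E^\vee)$,
so $R^jf_*E$ and all its direct summands satisfy hard Lefschetz.

Now we prove that $M=R^jf_*E$ is semisimple. Let $M'\subset M$ be a subobject of rank $r>0$, and put
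\[
Q=\textstyle\bigwedge^rM\otimes(\det M')^{-1}.
\]
By the K\"unneth formula, $Q$ is a direct summand of a higher direct image from the $r$-fold fiber product of $X$ over $S$.
The coefficient there is $V^{\boxtimes r}$ twisted by the rank one isocrystal $N^{\boxtimes r}\otimes(\det M')^{-1}$.
This is where we need the twist to be arbitrary. We conclude that $Q$ satisfies hard Lefschetz.

The inclusion of $M'$ defines a nonzero $x\in H^0(S,Q)$, and so $\eta^sx\neq0$.
By Poincar\'e duality, some $y\in H^0(S,Q^\vee)$ satisfies $\langle y,x\rangle\ne0$.
After scaling, $y$ is a retraction $\bigwedge^rM\to\det M'$. The induced map
\[
M\to\mathcal{H}om\bigl(\textstyle\bigwedge^{r-1}M',\bigwedge^rM\bigr)\to\mathcal{H}om\bigl(\bigwedge^{r-1}M',\det M'\bigr)\cong M'
\]
is a retraction onto $M'$. Hence $M$ is semisimple, and its subquotients are direct summands. This proves (i) and (ii).

Finally, we prove (iii). Stability under inverse images, tensor products and duals follows from base change, the K\"unneth formula and relative duality.
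In particular, a quasi-arithmetic $M$ satisfies hard Lefschetz on the fibers of $h$, so $Rh_*M$ decomposes by Lemma \ref{lem:decomp}.
If $M$ is a direct summand of $R^jf_*E$, then $M[-j]$ is a direct summand of $Rf_*E$.
Therefore $R^ih_*M$ is a direct summand of $R^{i+j}(hf)_*E$.
\end{proof}

\section{Other Applications.}

\subsection{Generic vanishing.}

Let $d=\dim X$, and let $\delta=\dim(X\times_AX)-d$ be the defect of semismallness of the Albanese morphism.
The following is a crystalline analogue of the vanishing theorems in \cite{KW,Sch,Wei,EK}.
The genericity condition depends neither on $V$ nor on the geometry of $a$.

\begin{theorem}
Assume that $k=\Fb$. Let $V$ be arithmetic, and let $N$ be an isocrystal of rank one such that $\log N$ is nondegenerate on $A$. Then
\[
H^i(X,V\otimes N)=0\qquad\text{for }|i-d|>\delta .
\]
If $A$ is simple, this applies to every $N$ of infinite order.
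\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:local} to the identity operation. It gives a nondegenerate $\alpha$ with
$\dim H^i(X,V\otimes N)=\dim H^i_\alpha(X,V\otimes\psi_0)$.
By (W) and Proposition \ref{prop:vanishing}, this number is $e\bigl(\pH^ia_*(V\otimes\psi_0)\bigr)$.

For the lisse $\ell$-adic companion of $V\otimes\psi_0$, the perverse cohomology of the direct image vanishes when $|i-d|>\delta$.
The two direct images are pure and have the same trace functions, so the same vanishing holds for $a_*(V\otimes\psi_0)$.
\end{proof}

\subsection{Crystals of higher level.}

Assume that the ramification index of $\cO$ is at most $p^m(p-1)$. Its maximal ideal then has an $m$-PD structure,
and we have the $m$-crystalline cohomology of $X$ over $\cO$.

The $m$-crystals and their cohomology do not change if we replace $X$ by $X\otimes\cO/p$ and the maximal ideal by $(p)$ \cite[\S\S1.3, 3.3]{Miy}.
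Frobenius descent \cite[2.3.6]{Ber00}, \cite[\S4.2]{Miy} then identifies them with the crystals of level $0$ on the $m$-th Frobenius twist of $X$,
compatibly with cohomology and cup products.
Let $\eta$ be the class of level $m$ that corresponds to the Chern class of an ample line bundle.

\begin{corollary}
For every invertible $m$-crystal $E$ on $X/\cO$ and every $c\ge0$, the map
\[
\eta^c\colon H^{d-c}\bigl((X/\cO)^{(m)}_{\rm cris},E\bigr)\to H^{d+c}\bigl((X/\cO)^{(m)}_{\rm cris},E\bigr)
\]
has kernel and cokernel of finite length.
\end{corollary}

\begin{proof}
By Frobenius descent, $E$ corresponds to an invertible crystal of level $0$.
Both modules are finitely generated, and the map becomes bijective after inverting $p$ by Theorem \ref{thm:A} (i).
\end{proof}

\end{document}
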